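\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\begin{document}

\title{From Approval Ballots to Single-Crossing Preferences by Quicksort}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Single-Crossing Preferences by Quicksort}
\institute{}
\maketitle

\begin{abstract}
An approval ballot cuts a voter's ranking in two and hides the order
within each part. Constantinescu and Wattenhofer proved that one can decide
in polynomial time whether the hidden rankings could be single-crossing, and
construct such rankings when they exist. Their proof relies on a structure
theory for an edge-colored graph and on a computer search. We give a short,
self-contained proof. Our algorithm solves the ordering constraints on the
voters while ignoring transitivity, puts the larger of any two nested ballots
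first, and runs Quicksort on the resulting tournament. A single lemma about
four voters and three candidates shows that Quicksort breaks no constraint.
Separately, we show that the problem is NP-complete for three-valued ballots.
\end{abstract}

\section{Introduction}

Voters usually know more than their ballots say. A voter may have a complete
ranking of the candidates in mind, yet in an approval election she only names
the ones near its top. Any structure that the rankings have in common must
then be inferred from these sets.

One of the most useful such structures is the single-crossing property. It
asks that the voters can be lined up so that, for any two candidates, those
who favor one stand entirely to one side of those who favor the other. Under
this assumption strict majorities never cycle, and several otherwise hard
voting rules can be computed efficiently. Approval ballots that could have
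come from such rankings are called \emph{possibly single-crossing} (PSC).
Elkind and Lackner~\cite{EL} asked whether they can be recognized in
polynomial time. Constantinescu and Wattenhofer~\cite{CW} showed that they
can, and that suitable rankings can be recovered as well.

\textbf{Our Contribution}. We give a simpler proof of their theorem. For $n$
voters and $m$ candidates, our algorithm recovers single-crossing rankings, or
finds that there are none, in time $O(n^3m)$. The whole proof is in
Sections~\ref{sec:prelim}--\ref{sec:pivot}, and the only outside tool it uses
is breadth-first search.

Appendix~\ref{app:three}, which the proof does not depend on, answers a
question left open in~\cite{CW}: with three grades instead of two, recognition
is NP-complete.

\textbf{Related Work}. Elkind et al.~\cite{EFLO} showed that the rankings are
easy to fill in once a suitable order of the voters is known. Constantinescu
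and Wattenhofer~\cite{CW} describe such orders by non-betweenness constraints,
and note that these become equations between Boolean literals if transitivity
is ignored. We take over both steps. To restore transitivity, they turn the
classes of linked variables into the colors of a graph, prove two theorems
showing that certain colors are bicliques, and reduce long cycles to
three-colored triangles. This rests on five case analyses of partially filled
matrices, two of them done by computer.\footnote{They also report a proposed
solution by Beresnev and Davydov from 1979, in Russian and thought to have
gaps. We have not seen it.}

The same objects occur under other names. Viewing each candidate as the set of
voters who approve it, PSC profiles are the ABA-free hypergraphs of Keszegh
and P\'alv\"olgyi~\cite{KP}, whose recognition is listed as open
in~\cite{DKPS}. Viewed as bipartite graphs, they are the cocomparability
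bigraphs of Hell, Huang, Lin and McConnell~\cite{HHLM}.\footnote{These are
defined by the existence of row and column orders avoiding the submatrix
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The order of the
voters is then an axis in the sense of Section~\ref{sec:prelim}. Conversely,
given an axis, order the candidates by the ranking $\succ_1$ from the proof of
Lemma~\ref{lem:axis}.} Hell et al.\ recognize these graphs in polynomial time
and characterize them by the absence of ``invertible pairs,'' which amounts to
the solvability of the equations above. Hence, the fact that solvability
suffices is already theirs. Their proof also analyzes the classes of linked
pairs, which it follows along walks of arbitrary length in the bipartite
graph. Our proof never examines these classes.

Our way of restoring transitivity comes from graph orientation, where the
model result is Ghouila-Houri's theorem that a graph with a quasi-transitive
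orientation has a transitive one~\cite{GH}. The operation we call pivoting was
used by Takaoka to recognize simple-triangle graphs~\cite[Step~3]{T1}; see
also~\cite{T2}. Quicksort on tournaments is familiar from rank
aggregation~\cite{ACN}. What we add is a rule for nested ballots, together
with Lemma~\ref{lem:exchange}, which shows that under this rule pivoting is
sound for approval ballots. The lemma is a relative of the four-voter lemmas
of~\cite{CW} and of the propositions on walks in~\cite[Section~3]{HHLM}, but
its hypothesis concerns the edge directions of a single tournament.

\textbf{Technical Overview}. We first look for a tournament on the voters that
satisfies all non-betweenness constraints, which is a 2-coloring problem.
Edges between voters with nested ballots are unconstrained, and we direct them
from the larger ballot to the smaller. We then \emph{pivot} at each voter $w$
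in turn, reversing all edges that form a directed triangle with $w$. This
destroys the triangles through $w$ and creates no others, so we end with a
linear order. A constraint only says that two edges at some voter both point
in or both point out. We show that a pivot reverses both of them or neither,
so every constraint survives.

\section{Preliminaries}\label{sec:prelim}

Let $V=[n]=\{1,\dots,n\}$ be the voters and $C=[m]$ the candidates. An
\emph{approval profile} gives each voter $v$ a ballot $A_v\subseteq C$. Voter
$v$ \emph{prefers} $a$ to $b$ if $a\in A_v$ and $b\notin A_v$. A ranking
(linear order) $\succ_v$ of $C$ \emph{extends} the ballot of $v$ if
$a\succ_v b$ whenever $v$ prefers $a$ to $b$. Rankings $(\succ_v)_{v\in V}$
are \emph{single-crossing} if, along some linear order of $V$, every two
candidates change their relative order at most once. A profile is PSC if its
ballots extend to single-crossing rankings.

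A (non-betweenness) \emph{constraint} is a triple $(u,v,u')$ of distinct
voters such that, for some candidates $a$ and $b$, both $u$ and $u'$ prefer
$a$ to $b$, while $v$ prefers $b$ to $a$. We say that $(a,b)$ \emph{witnesses}
the constraint. Note that $(u',v,u)$ is then a constraint too.

A \emph{tournament} on $V$ has exactly one of the edges $u\to v$ and $v\to u$
for all $u\neq v$. Voter $v$ is \emph{between} $u$ and $u'$ if $u\to v\to u'$
or $u'\to v\to u$. Otherwise, $u$ and $u'$ are \emph{on the same side} of $v$.
The tournament is \emph{feasible} if $u$ and $u'$ are on the same side of $v$
for every constraint $(u,v,u')$. A \emph{triangle} is a set of three voters
forming a directed cycle, so each of them is between the other two. A
tournament without triangles is transitive, and hence a linear order. A
feasible linear order is called an \emph{axis}.

The following lemma reduces our task to finding an axis. It is due to Elkind
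et al.~\cite{EFLO}. Our proof recasts the construction
in~\cite[Appendix~B]{CW} as repeated stable sorting.

\begin{lemma}\label{lem:axis}
Every PSC profile has an axis. Conversely, given an axis, single-crossing
rankings extending the ballots can be computed in time $O(nm)$.
\end{lemma}

\begin{proof}
An order along which the extended ballots are single-crossing is an axis,
because the two candidates witnessing a violated constraint would change their
order twice.

Conversely, number the voters $1,\dots,n$ along the axis. To \emph{apply} a
ballot to a ranking, move the approved candidates to the top, keeping the
order within the approved and within the disapproved ones. Obtain $\succ_1$ by
applying $A_n,\dots,A_1$, in this order, to an arbitrary ranking. For $i\ge2$,
obtain $\succ_i$ by applying $A_i$ to $\succ_{i-1}$. Then each $\succ_i$
extends $A_i$.

Fix two candidates $a$ and $b$. If no voter prefers one to the other, their
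order never changes. Otherwise, let $i$ be the first voter who does, say
preferring $a$. Then $a\succ_1 b$. No voter preferring $a$ comes after a voter
preferring $b$, since together with $i$ they would violate a constraint. So
$a$ stays above $b$ until the first voter who prefers $b$, if there is one,
and stays below $b$ from that voter on. \qed
\end{proof}

\section{Dropping Transitivity, Feasible Tournaments}\label{sec:feasible}

In this section, we solve the easier problem of finding a feasible tournament.
We also fix the direction of some edges that the constraints leave free. Call
an edge $u\to v$ \emph{ascending} if $A_u\subsetneq A_v$.

\begin{lemma}\label{lem:feasible}
In time $O(n^3m)$, one can either find a feasible tournament without ascending
edges or determine that no feasible tournament exists.
\end{lemma}

\begin{proof}
A triple $(u,v,u')$ of distinct voters is a constraint exactly when both
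$(A_u\cap A_{u'})\setminus A_v$ and $A_v\setminus(A_u\cup A_{u'})$ are
nonempty, so all constraints can be listed in time $O(n^3m)$. Let
$x_{u,v}\in\{0,1\}$ indicate the edge $u\to v$. The feasible tournaments are
the solutions of
\[
x_{u,v}\neq x_{v,u}\ \text{ for all } u\neq v,\qquad
x_{u,v}\neq x_{v,u'}\ \text{ for all constraints } (u,v,u').
\]
This asks for a proper 2-coloring of a graph on the variables. Breadth-first
search finds one, or shows that there is none, in time $O(n^3)$.

Given a solution, reverse all of its ascending edges. This preserves
feasibility: a constraint $(u,v,u')$ involves only the edges joining $v$ to
$u$ and to $u'$, and each of these joins two voters with incomparable
ballots. \qed
\end{proof}

\section{Restoring Transitivity by Pivoting}\label{sec:pivot}

We now turn the tournament of Lemma~\ref{lem:feasible} into an axis. We first
show that the two outer voters of a constraint can replace each other in any
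triangle through the middle voter. We then use this to remove all triangles.

\subsection{Exchanging a Voter in a Triangle}

The proof of the next lemma consists of filling in the matrix in
Fig.~\ref{fig:matrix}.

\begin{figure}[t]
\centering
$\begin{array}{c|cccc}
  & \ u\ & \ u'\ & \ v\ & \ w\ \\ \hline
a\ & 1 & 1 & 0 & 0\\
b\ & 0 & 0 & 1 & 0\\
c\ & 0 & 0 & 0 & 1
\end{array}$
\caption{The approvals found in the proof of Lemma~\ref{lem:exchange}. Rows
$a,b$ witness the given constraint $(u,v,u')$, and rows $a,c$ witness the
constraint $(u,w,u')$.}
\label{fig:matrix}
\end{figure}

\begin{lemma}\label{lem:exchange}
In a feasible tournament, let $\{u,v,w\}$ be a triangle with no ascending
edge. If $(u,v,u')$ is a constraint, then $\{u',v,w\}$ is also a triangle.
\end{lemma}

\begin{proof}
In the triangle, $v$ is between $u$ and $w$, and $u$ is between $v$ and $w$.
Since $u$ and $u'$ are on the same side of $v$, we have $u'\ne w$, and $v$ is
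also between $u'$ and $w$. By feasibility,
\begin{equation}\label{eq:star}
\text{none of } (u,v,w),\ (v,u,w),\ (u',v,w) \text{ is a constraint.}
\tag{$*$}
\end{equation}

Let $(a,b)$ witness $(u,v,u')$. If $w$ preferred $a$ to $b$, then $(u,v,w)$
would be a constraint, and if $w$ preferred $b$ to $a$, then $(v,u,w)$ would
be one. So $w$ approves both or neither. We may assume neither. Indeed,
complementing all ballots, reversing all edges and swapping the names $a$ and
$b$ exchanges the two cases, while preserving the constraints, betweenness,
triangles, and which pairs of voters are joined by an ascending edge.

The triangle has an edge $w\to z$ with $z\in\{u,v\}$. This edge is not
ascending, and $A_w\neq A_z$ because $z$ approves $a$ or $b$. Hence, there is
a candidate $c\in A_w\setminus A_z$. In particular, $u$ and $v$ do not both
approve $c$. Now \eqref{eq:star} rules out each of the following:
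\begin{itemize}
\item $u$ approves $c$ and $v$ does not, as $(c,b)$ would witness $(u,v,w)$;
\item $v$ approves $c$ and $u$ does not, as $(c,a)$ would witness $(v,u,w)$;
\item $u'$ approves $c$ and $v$ does not, as $(c,b)$ would witness $(u',v,w)$.
\end{itemize}
So none of $u,v,u'$ approves $c$, and $(a,c)$ witnesses the constraint
$(u,w,u')$. Thus $u$ and $u'$ are on the same side of $w$, as well as of $v$,
which makes $\{u',v,w\}$ a triangle. \qed
\end{proof}

\subsection{One Pivot per Voter, the Main Result}

To \emph{pivot} at a voter $w$, let $L=\{u: u\to w\}$ and $R=\{u: w\to u\}$,
and direct all edges between these two sets from $L$ to $R$. Equivalently,
reverse the edge joining $u$ and $v$ exactly when $\{u,v,w\}$ is a triangle.
This is the partition step of Quicksort, with the tournament answering the
comparisons.

\begin{proposition}\label{prop:pivot}
Starting from a feasible tournament without ascending edges, pivoting at the
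voters $1,\dots,n$ in turn produces an axis.
\end{proposition}

\begin{proof}
After a pivot at $w$, all edges between the parts $L,\{w\},R$ go from an
earlier part to a later one. So every triangle lies inside $L$ or inside $R$,
where no edge has changed. Hence, at every stage, each triangle consists of
edges of the initial tournament and avoids all previous pivots. In particular,
no triangle ever has an ascending edge, and the final tournament has no
triangles.

It remains to show that each pivot preserves feasibility. Suppose the
tournament is feasible before the pivot at $w$, and let $(u,v,u')$ be a
constraint. By Lemma~\ref{lem:exchange}, applied to $(u,v,u')$ and to
$(u',v,u)$, the set $\{u,v,w\}$ is a triangle if and only if $\{u',v,w\}$ is.
So the pivot reverses both or neither of the edges joining $v$ to $u$ and to
$u'$. Either way, $u$ and $u'$ remain on the same side of $v$. \qed
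\end{proof}

Putting the pieces together gives the theorem of~\cite{CW}.

\begin{theorem}\label{thm:main}
Given the approval ballots of $n$ voters over $m$ candidates, one can in time
$O(n^3m)$ either compute single-crossing rankings that extend the ballots or
correctly report that none exist.
\end{theorem}

\begin{proof}
Run the algorithm of Lemma~\ref{lem:feasible}. If there is no feasible
tournament, then there is no axis, so the profile is not PSC by
Lemma~\ref{lem:axis}. Otherwise, pivot at every voter, spending $O(n^2)$ time
on each. By Proposition~\ref{prop:pivot} the result is an axis, from which
Lemma~\ref{lem:axis} computes the rankings. \qed
\end{proof}

\section{Conclusions and Future Work}

For approval ballots, any solution of the non-betweenness constraints that
ignores transitivity can be sorted into an axis, once nested ballots are
directed from larger to smaller. This gives a short proof that single-crossing
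preferences can be recovered in polynomial time. Unless
$\mathrm{P}=\mathrm{NP}$, the result does not extend to ballots with three
grades (Appendix~\ref{app:three}).

Our running time is dominated by listing the constraints, so it is natural to
ask whether a feasible tournament can be found without this list. It would
also be interesting to know which other ordering problems in social choice
have the exchange property of Lemma~\ref{lem:exchange}, since pivoting needs
nothing else.

\appendix

\section{Hardness for Three-Valued Ballots}\label{app:three}

In this appendix, each voter grades each candidate with $0$, $1$ or $2$, and
prefers $a$ to $b$ if $a$ gets the higher grade. All other definitions are
unchanged. The proof of Lemma~\ref{lem:axis} still shows that a profile is PSC
exactly when it has an axis, if applying a ballot now means sorting stably by
decreasing grade.

\begin{theorem}
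Deciding whether a profile of three-valued ballots is PSC is NP-complete.
\end{theorem}

\begin{proof}
An axis is a certificate, so the problem is in NP. Call an orientation of a
graph \emph{alternating} if every vertex is a source or a sink. A linear order
of the vertices orients each edge from its earlier end to its later end.

\emph{Encoding paths.} Let $G$ be a graph on $V$ whose components are paths,
possibly with a single vertex. Number the voters $1,\dots,n$ along the paths,
one path after another. Over the candidates $[n]$, let
$A_i=[i]\setminus\{i-1\}$ if voters $i-1$ and $i$ are adjacent in $G$, and
$A_i=[i]$ otherwise. Non-adjacent voters have nested ballots, so the middle
voter of a constraint is adjacent to both others. Conversely, if $i$ is
adjacent to $i-1$ and $i+1$, then the candidates $(i-1,i)$ witness the
constraint $(i-1,i,i+1)$. So the axes of this approval profile are exactly the
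linear orders that make $G$ alternating.

Given two such graphs $G$ and $H$ on $V$, combine their profiles on disjoint
sets of candidates. Record disapproval and approval as grades $0$ and $1$ for
$G$, and as grades $1$ and $2$ for $H$. No voter prefers a candidate of the
first set to one of the second, so mixed pairs witness no constraint. The axes
are therefore the linear orders that make both $G$ and $H$ alternating. One
exists if and only if $G$ and $H$ have alternating orientations whose union is
acyclic.

\emph{Encoding 3-SAT.} To \emph{link} disjoint ordered pairs of voters
$(s_1,t_1),\dots,(s_r,t_r)$, form the path
\[
s_1,t_1,y_1,z_1,\ s_2,t_2,y_2,z_2,\ \dots,\ s_r,t_r,
\]
where the $y_j$ and $z_j$ are new auxiliary voters. This path has two
alternating orientations. The \emph{forward} one has $s_j\to t_j$ for all $j$,
and the other has $t_j\to s_j$ for all~$j$.

Take a formula with three literals per clause. For the $i$-th literal of
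clause $K$, with $i$ taken modulo $3$, create voters $p_{K,i}$ and $q_{K,i}$.
Let $G$ link all the pairs $(q_{K,i},p_{K,i+1})$ into one path. Let $H$ have
one path for each variable, linking the pairs $(q_{K,i},p_{K,i})$ of its
positive occurrences and the pairs $(p_{K,i},q_{K,i})$ of its negative
occurrences. In each graph, all remaining voters are isolated. This
construction takes polynomial time.

Consider alternating orientations of $G$ and $H$. Reversing both if necessary,
we may assume that $G$ is forward. The orientations of $H$ correspond to truth
assignments, a variable being true when its path is forward. Then
$p_{K,i}\to q_{K,i}$ exactly when the $i$-th literal of $K$ is false. An
auxiliary voter has edges in only one of the two graphs, so it is a source or
a sink of the union and lies on no directed cycle. Deleting these voters
leaves disjoint hexagons $p_{K,0},q_{K,0},p_{K,1},q_{K,1},p_{K,2},q_{K,2}$,
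one for each clause. Since $q_{K,i}\to p_{K,i+1}$ for all $i$, such a hexagon
is a directed cycle exactly when all three literals of $K$ are false. Hence,
the profile has an axis if and only if the formula is satisfiable. \qed
\end{proof}

\end{document}
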